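# Global well-posedness of the non-cutoff Boltzmann equation near equilibrium without spatial regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morimoto and Sakamoto solved the non-cutoff Boltzmann equation in $\mathbb R^3$ for perturbations of a Maxwellian that are small in $\tilde L^2_v(B^{3/2}_{2,1})$. For the same hard and soft potentials, we show that $B^{3/2}_{2,1}$ can be replaced by $L^2\cap L^\infty$, and in fact by a larger space. We prove global existence, Lipschitz dependence on the data, nonnegativity, and uniqueness in an energy class. No continuity in $x$ and no additional weight in $x$ or $v$ is assumed.

## 1. Introduction

### 1.1 Setting

Consider $\partial_tF+v\cdot\nabla_xF=Q(F,F)$ for $v\in\mathbb R^3$ and $x\in\mathbb R^3$ or $\mathbb T^3$, where
$$Q(F,G)=\iint B\,(F'_*G'-F_*G)\,d\sigma\,dv_*,\qquad v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .$$
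As in [MS], where $\nu=2s$, the kernel $B=|v-v_*|^\gamma b(\cos\theta)$ is supported in $\theta\le\pi/2$. It satisfies $0\le b\lesssim\theta^{-2-2s}$ and $\theta^{2+2s}b\to b_0>0$ as $\theta\to0$, with
$$0<s<1,\qquad \gamma>\max\{-3,-\tfrac32-2s\}.\tag{1.1}$$
With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+\sqrt\mu\,g$, the equation becomes
$$\partial_tg+v\cdot\nabla_xg+Lg=\Gamma(g,g),\qquad g(0)=g_0.\tag{1.2}$$
Here $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$, $L_1=-\Gamma(\sqrt\mu,\cdot)$ and $L=L_1-\Gamma(\cdot,\sqrt\mu)$. Let $P$ be the orthogonal projection onto $\ker L=\operatorname{span}\{1,v,|v|^2\}\sqrt\mu$.

Write $\|\cdot\|_2$ for the $L^2_v$ norm. Let $D$ be the completion of $C_c^\infty(\mathbb R^3_v)$ in the triple norm
$$\|h\|_D^2=\int B\mu_*|h'-h|^2+\int B|h_*|^2(\sqrt{\mu'}-\sqrt\mu)^2 ,$$
and let $D'$ be its dual. Unmarked collision integrals are over $(v,v_*,\sigma)$.

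### 1.2 Previous results

- Morimoto and Sakamoto [MS] proved global well-posedness on $\mathbb R^3$ under (1.1) for $g_0$ small in $\tilde L^2_v(B^{3/2}_{2,1})$.
- Duan, Liu, Sakamoto and Strain [DLSS] treated $\hat g_0$ small in $L^1_kL^2_v$ on $\mathbb T^3$. Duan, Sakamoto and Ueda [DSU] treated $\hat g_0$ small in $(L^1_k\cap L^p_k)L^2_v$, $p>3/2$, on $\mathbb R^3$. Both papers use extra velocity weights when $\gamma+2s<0$. All these data are continuous in $x$.
- On the torus, small data in polynomially weighted $L^\infty_{x,v}$ were treated in [AMSY, Cao, SS]. Uniqueness is stated in [AMSY] in a weighted $L^2\cap L^\infty_{x,v}$ class. The introduction of [DSU] calls the extension of the $L^\infty$ theory to unbounded domains "still a big problem".
- For $\gamma+2s\le0$, Chen, Nguyen and Yang [CNY] proved global well-posedness on $\mathbb R^3$ for rough data with polynomial velocity tails. Their norm requires decay at least like $\langle x\rangle^{-30}$. Their uniqueness holds in a ball of a norm that controls many derivatives at positive times.
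- Weak–strong uniqueness for large data is known under spatial regularity. It requires Hölder continuous data in [HST]. In [DS] it requires logarithmic regularity of one solution and $-\frac32-s<\gamma<-2s$.

### 1.3 The result

For $h=h(x,v)$ put
$$[h](v)=\operatorname*{ess\,sup}_x|h(x,v)|,\qquad \|h\|_0=\|[h]\|_2=\|h\|_{L^2_vL^\infty_x}.$$
Let $\hat h(k)$ be the Fourier transform in $x$. On $\mathbb R^3$ set $m(k)=|k|/\langle k\rangle$, $\mathcal B_0=L^1_k+L^2_k$, and
$$\|e\|_{\mathcal B}=\|e\|_{\mathcal B_0}+\sup_{k_0}\int_{|k-k_0|\le1}\frac{|e(k)|}{|k-k_0|}\,dk .$$
On $\mathbb T^3$ set $m=1$ and $\mathcal B=\mathcal B_0=\ell^2$. We write $\|h\|_{\mathcal A(E)}$ for the $\mathcal A$-norm of $k\mapsto\|\hat h(k)\|_E$. The data norm is
$$\|g_0\|_{\mathcal X}=\|g_0\|_0+\|g_0\|_{\mathcal B(L^2_v)} .$$
The inequalities of Hölder and Minkowski give continuous embeddings
$$\tilde L^2_v(B^{3/2}_{2,1})\subset L^2_v(L^2_x\cap L^\infty_x)\subset\mathcal X,\qquad (L^1_k\cap L^p_k)L^2_v\subset\mathcal X\quad(p>3/2).$$

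An *energy solution* on $[0,T]$ is a distributional solution of (1.2) in $L^\infty_{t,x}L^2_v\cap\mathcal B_0(L^\infty_tL^2_v\cap L^2_tD)$. For $g_0\in L^2_{x,v}$, this includes every solution in $L^\infty_{t,x}L^2_v\cap L^2_{t,x}(D\cap L^2_v)$, by (2.1) and §2.3 below. With time norms over $(0,\infty)$, put
$$e_g(k)=\|\hat g(k)\|_{L^\infty_tL^2_v}+\|(I-P)\hat g(k)\|_{L^2_tD}+m(k)\|\hat g(k)\|_{L^2_tD},$$
$$\mathcal E(g)=\sup_{t>0}\Big(\|g(t)\|_0+\min(t,1)^{1/2}\|g(t)\|_{L^\infty_xD}\Big)+\|e_g\|_{\mathcal B}.$$

**Theorem.** Assume (1.1). There are $\varepsilon_0,\varepsilon_1,C>0$, with $C\varepsilon_0\le\varepsilon_1$, such that the following holds. Let $g_0$ be real with $\|g_0\|_{\mathcal X}\le\varepsilon_0$. On $\mathbb T^3$ assume also that $\int Pg_0\,dx=0$.

1. Problem (1.2) has a global energy solution with $\mathcal E(g)\le C\|g_0\|_{\mathcal X}$. The solutions for two such data satisfy $\mathcal E(g-\tilde g)\le C\|g_0-\tilde g_0\|_{\mathcal X}$. If $g_0\in L^2_{x,v}$, then also $\|e_g\|_{L^2_k}\le C\|g_0\|_{L^2_{x,v}}$.
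2. Every energy solution on $[0,T]$ with datum $g_0$ whose $L^\infty_{t,x}L^2_v$ norm is at most $\varepsilon_1$ equals $g$.
3. If $\mu+\sqrt\mu g_0\ge0$, then $\mu+\sqrt\mu g\ge0$.

**What is new.**

- The data class strictly contains those of [MS, DLSS, DSU], throughout (1.1). It includes every local Maxwellian whose merely measurable parameters are close to those of $\mu$ in $L^2\cap L^\infty$.
- For $\gamma+2s>0$ this is, to my knowledge, the first global well-posedness theorem on $\mathbb R^3$ that allows data discontinuous in $x$. It answers the question of [DSU] for Gaussian tails.
- For $\gamma+2s\le0$ it needs none of the spatial weights of [CNY].
- Uniqueness requires no spatial regularity of the datum or of the competing solution, and no pointwise bound in $v$.

I do not treat polynomial tails, large data or decay rates, so the theorem does not subsume those aspects of the works above.

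**Method.** The equation is quasilinear, but its coefficients involve only a zeroth-order norm of $g$. We prove maximal regularity in $L^\infty_x$-valued velocity Besov spaces, from order $\beta-2s<0$ to order $\beta>0$. In this range no regularity in $x$ is needed.

Several tools come from earlier work. The lifted metric is from [GS], and the anisotropic rescaling is as in [IS]. Freezing the velocity is also used in [CNY]. The time weights and Besov maximal regularity follow ideas of Kato and of Da Prato–Grisvard. We also use Davies' exponential weights, Kawashima's compensating function, and an $L^2$–$L^\infty$ interplay in the spirit of Guo.

## 2. Preliminaries

### 2.1 Quoted estimates

Put $\lambda(v)=\langle v\rangle^{\gamma+2s}$ and $\delta=10^{-3}$. We use [A1, Propositions 2.1, 2.2, Lemma 2.15] and [A2, Theorem 1.2], all recalled in [MS]:
$$\|\Gamma(f,g)\|_{D'}\lesssim\|f\|_2\|g\|_D,\qquad (Lh,h)\gtrsim\|(I-P)h\|_D^2,\tag{2.1}$$
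$$\|\lambda^{1/2}h\|_2+\|\langle v\rangle^{\gamma/2}h\|_{H^s}\lesssim\|h\|_D\lesssim\|\lambda^{1/2}h\|_{H^s},\qquad |(\Gamma(f,\sqrt\mu),h)|\lesssim\|\mu^\delta f\|_2\|\mu^\delta h\|_2 .$$
Hence, for $C_0$ large, $\tilde L=L_1+C_0\mu^{2\delta}$ satisfies $(\tilde Lh,h)\approx\|h\|_D^2$. Put
$$K=\tilde L-L=C_0\mu^{2\delta}+\Gamma(\cdot,\sqrt\mu).$$
The pre-post collisional change of variables gives, for real functions,
$$(\Gamma(f,g),h)=\int Bf_*g\,(\sqrt{\mu'_*}h'-\sqrt{\mu_*}h),\qquad (L_1h,h)=\frac12\int B(\sqrt{\mu'_*}h'-\sqrt{\mu_*}h)^2 .\tag{2.2}$$
Singular $\sigma$-integrals are taken first over the circles $\theta=\text{const}$.

### 2.2 Collision geometry

Write $z=v-v_*$, $w=v'-v$ and $y=v'_*-v$. Then $w\perp y$ and $|w|=|z|\sin(\theta/2)$. For $0\le a<2s$,
$$\int_{|w|>r}B|w|^a\,d\sigma\lesssim|z|^{\gamma+2s}r^{a-2s},\qquad \int_{|w|\le r}B|w|^2\,d\sigma\lesssim|z|^{\gamma+2s}\min(r,|z|)^{2-2s}.\tag{2.3}$$
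Carleman's identity $d\sigma\,dv_*=4|z|^{-1}\delta_0(w\cdot y)\,dw\,dy$ gives
$$B\,d\sigma\,dv_*=\mathfrak n_y(dw)\,dy.\tag{2.4}$$
Here $\mathfrak n_y$ is a rotation-invariant measure on the disc $\{w\perp y,\ |w|\le|y|\}$. Its density is $\lesssim|y|^{\gamma+2s}|w|^{-2-2s}$, and the reverse bound holds for $|w|\le c_0|y|$.

Since $\gamma+2s>-3/2$, for every $a>0$ we have
$$\int\mu_*^a|f_*||z|^{\gamma+2s}dv_*\lesssim\lambda(v)\|\mu^{a/2}f\|_2,\tag{2.5}$$
$$\iint B(\mu_*^a+\mu_*'^{\,a})\min(1,|w|^2/r^2)\,d\sigma\,dv_*\lesssim\lambda(v)r^{-2s}.\tag{2.6}$$

Let $\underline v=(v,|v|^2/2)\in\mathbb R^4$ and $d(v,\tilde v)=|\underline v-\underline{\tilde v}|$. The conservation laws give
$$d(v,v')=d(v_*,v'_*)\le|w|(1+|v_*|+|v'_*|).\tag{2.7}$$
By (2.6) and (2.7), bounded $d$-Lipschitz functions are multipliers on $D$.

Let $Q^1$ be the collision operator with kernel $B\mathbf 1_{|w|\le1}$, and put $\delta_w^2u=u(v+w)+u(v-w)-2u(v)$. Then
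$$Q^1(F,u)=\frac12\int F(v+y)\int_{|w|\le1}\delta_w^2u\;\mathfrak n_y(dw)\,dy+(\Sigma*F)\,u,\qquad|\Sigma(z)|\lesssim|z|^\gamma.\tag{2.8}$$
To see this, write $u(h'-h)=(u-u')h'+(uh)'-uh$ in the weak form. Use the pre-post change and (2.4) on the first term. The cancellation lemma [ADVW, Lemma 1] applied to the rest gives
$$\Sigma(z)=2\pi|z|^\gamma\int_0^{\pi/2}b\sin\theta\,\Big[\cos^{-3-\gamma}\tfrac\theta2\;\mathbf 1_{|z|\tan\frac\theta2\le1}-\mathbf 1_{|z|\sin\frac\theta2\le1}\Big]d\theta .$$
The two indicators differ only if $|z|\ge1$, and then on an interval of length $O(|z|^{-3})$ where $\theta\approx1/|z|$. This gives the bound on $\Sigma$.

### 2.3 Fourier modes

Let $A$ be $L$, $\tilde L$ or $L_1+M\lambda$. For $h_0\in L^2_v$ and $S\in L^2(0,T;D')$, the problem
$$\partial_th+(iv\cdot k+A)h=S,\qquad h(0)=h_0,$$
has a unique solution in $L^2(0,T;D\cap L^2_v)$. It is continuous in $L^2_v$ and satisfies the energy identity.

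For existence, truncate $v\cdot k$ and take a weak limit. For the other claims, apply Lions' lemma to $\chi(v/n)h$, where $\chi$ is a smooth cutoff. These cutoffs commute with $v\cdot k$ and tend strongly to the identity on $D$ and $D'$.

## 3. Cells and norms

Two parameters, $\rho\in(0,1/8)$ and $M\ge1$, will be fixed in §6, in this order. In §§3–4, constants may depend on $\rho$. They do not depend on the cell, on $T$, or (unless stated) on $M$.

Let $\mathcal C\subset\mathbb R^3$ be a maximal $\rho$-separated set for $d$, and put $O_c=\{d(\cdot,c)<2\rho\}$ for $c\in\mathcal C$. These cells have bounded overlap, and
$$\sup_{p\in\mathbb R^4}\sum_c\langle\underline c-p\rangle^{-5}<\infty.\tag{3.1}$$
Define
$$\lambda_c=\lambda(c),\quad T_c=(I+c\otimes c)^{-1/2},\quad|\xi|_c^2=|T_c^{-1}\xi|^2=|\xi|^2+(c\cdot\xi)^2,\quad\nabla_c=T_c\nabla_v .$$
Normalized bump functions of $(\underline v-\underline c)/\rho$ give a partition of unity $\chi_c\in C_c^\infty(O_c)$ with $|\nabla_c^i\chi_c|\lesssim1$.

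For a collision with $|v-c|\le3$ and $|w|\le1$, the identity $v\cdot w=v'_*\cdot w$ gives
$$|v\cdot w|+|w|_c+d(v,v')\lesssim|w|\langle v_*\rangle,\qquad\langle v_*\rangle\approx\langle v'_*\rangle.\tag{3.2}$$

Let $\Delta_j$, $j\ge0$, be inhomogeneous Littlewood–Paley projections for $-i\nabla_c$. For $a\neq0$ set
$$\|u\|_{a,c}=\sup_j2^{aj}\|\Delta_ju\|_0 .$$
Fix $\beta$ with $s<\beta<\min(1,2s)$, and put $\alpha=2s-\beta$ and $\vartheta=\beta/(2s)$. Introduce the time weights
$$W_c(t)=(1+\lambda_c\min(t,1))^{1/2},\qquad\omega_c(t)=\min(\lambda_ct,1/M)^\vartheta .$$
With suprema over $0<t<T$, define
$$\|u\|_{Y_c}=\sup W_c\big(\|u\|_0+\omega_c\|u\|_{\beta,c}\big),\qquad\|S\|_{N_c}=\lambda_c^{-1}\sup W_c\,\omega_c\|S\|_{-\alpha,c},$$
$$\|g\|_Y^2=\sum_c\|\chi_cg\|_{Y_c}^2,\qquad\|S\|_N^2=\sum_c\|\chi_cS\|_{N_c}^2,\qquad\|g\|_Z^2=\sum_c\sup W_c^2\|\mathbf 1_{O_c}g\|_0^2 .$$
The ratios $\lambda_c/\lambda_{c'}$ and $W_c/W_{c'}$ are bounded by a fixed power of $\langle c\rangle/\langle c'\rangle+\langle c'\rangle/\langle c\rangle$, and this quantity is $\lesssim\langle d(c,c')\rangle$. In particular,
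$$\sup_t\|g\|_0\le\|g\|_Z\lesssim\|g\|_Y.$$

## 4. The collision operator in $L^2_vL^\infty_x$

**Lemma 1.** Define $R_c$ by $\chi_c\Gamma(f,g)=Q^1(\sqrt\mu f,\chi_cg)+R_c(f,g)$. Then:

(a) $\|Q^1(\sqrt\mu f,\chi_cg)\|_{-\alpha,c}\lesssim\lambda_c\|\mu^{1/8}f\|_0\|\chi_cg\|_{\beta,c}$.

(b) $\sum_c\lambda_c^{-2}\sup_tW_c^2\|R_c(f,g)\|_{-\alpha,c}^2\lesssim\|f\|_Z^2\|g\|_Z^2$.

(c) $\|R_c(f,\sqrt\mu)\|_{-\alpha,c}\lesssim_n\langle c\rangle^{-n}\|\langle v\rangle^{-1}f\|_0$ for every $n$.

*Proof.* We test against $h=\Delta_lh_0$, where $\|h_0\|_{L^2_vL^1_x}\le1$. In this proof, absolute values mean $L^1_x$ norms for expressions in $h$, and $L^\infty_x$ norms for expressions in $f$ and $g$.

Put $F=\sqrt\mu f$ and $\mathsf F=\mu^{1/4}[f]$, so that $e^{C|v|}[F]\lesssim\mathsf F$ for every $C$. In the estimates of Steps 1–3 we normalize $\|\mu^{1/8}f\|_0=1$.

Fix a cutoff $\zeta$ equal to $1$ on the unit ball and supported in the ball of radius $2$. With $u=\chi_cg$, write $u=\sum_ju_j$, where $u_j=\zeta(v-c)\Delta_ju$.

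*Step 1: four tools.* Let $(\phi,r,n_\phi)$ be either $(u_j,2^{-j},\|\Delta_ju\|_0)$ or $(h,2^{-l},1)$. There is a function $\phi^\#(v)$ such that, for $i\le2$,
$$r^i|\nabla_c^i\phi(v+\xi)|\le(1+|\xi|_c/r)^4\phi^\#(v),\qquad\|\phi^\#\|_2+r^{3/2}\langle c\rangle^{-1/2}\|\phi^\#\|_\infty\lesssim n_\phi .\tag{4.1}$$
Indeed, convolve $|\Delta_ju|$ or $|h_0|$ with $Cr^{-3}\langle c\rangle(1+|\cdot|_c/r)^{-4}$.

Next, put
$$V_r(v)=\mathbf 1_{|v-c|\le3}\int\mathsf F_*\,|z|^{\gamma+2s}\min(r,|z|)^{-2s}\,dv_* .$$
Then
$$\|V_r\phi^\#\|_2\lesssim\lambda_cr^{-2s}n_\phi.\tag{4.2}$$
For the part $|z|>r$, use (2.5). By Young's inequality, the part $|z|\le r$ of $V_r$ has $L^2$ norm $\lesssim r^{3+\gamma}\|\mathbf 1_{|v-c|\le4}\mathsf F\|_2$, which decays rapidly in $c$. Multiply it by $\|\phi^\#\|_\infty$ and use $\gamma+3/2>-2s$.

Third, for $G,H\ge0$ and $0\le a<2s$,
$$\int_{r<|w|\le1,\ |v-c|\le3}B|w|^a(\mathsf F_*+\mathsf F'_*)\,G(v)H(v')\lesssim\lambda_cr^{a-2s}\|G\|_2\|H\|_2.\tag{4.3}$$
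This is Schur's test. The kernel is invariant under the pre-post change, both $v$ and $v'$ lie within distance $4$ of $c$, and the row integrals are bounded by (2.3)–(2.5).

Finally, fix $v,v_*$ with $|v-c|\le3$. Suppose that $\Phi(0)=0$ and $|\nabla_c\Phi(0)|\le A/r$. Suppose also that $|\partial_\tau^2\Phi(\tau w)|\le A|w|^2/r^2$ for $0\le\tau\le1$ and all collision vectors with $|w|\le r$. Then
$$\Big|\int_{|w|\le r}B\,\Phi(w)\,d\sigma\Big|\lesssim A\langle v_*\rangle|z|^{\gamma+2s}\min(r,|z|)^{-2s}.\tag{4.4}$$
Indeed, the circle average of $w$ is $\bar w=-|w|^2z/|z|^2$. Since $\langle c\rangle\lesssim|z|+\langle v_*\rangle$, we have $|\bar w|_c\lesssim\langle v_*\rangle|w|^2(1+1/|z|)$. By Taylor's formula, the circle average of $\Phi$ is $O(A\langle v_*\rangle|w|^2\min(r,|z|)^{-2})$. Now apply (2.3).

*Step 2: proof of (a).* First use (2.8) with $r=2^{-j}$. For $|w|\le r$, (3.2) and (4.1) give
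$$|\delta_w^2u_j|\lesssim\langle v+y\rangle^6(|w|/r)^2u_j^\#.$$
Thus the small jumps, the term with $\Sigma$, and the term $u_j(v)$ in the large jumps are all $O(V_ru_j^\#)$. The remaining terms are covered by (4.3). Therefore
$$|\langle Q^1(F,u_j),h\rangle|\lesssim\lambda_c2^{2sj}\|\Delta_ju\|_0.$$

Alternatively, use the weak form $\int_{|w|\le1}BF_*u_j(h'-h)$ with $r=2^{-l}$. For $|w|\le r$, apply (4.4) to $\Phi(w)=h(v+w)-h(v)$ with $A=C\langle v_*\rangle^6h^\#(v)$. Then (4.2) and (4.3) give the same bound with $2^{2sl}$ in place of $2^{2sj}$.

Since $\sum_j2^{2s\min(j,l)-\beta j}\lesssim2^{\alpha l}$, (a) follows.

*Step 3: the part $|w|\le1$ of $R_c$.* By (2.2) and $\mu'\mu'_*=\mu\mu_*$, its pairing with $h$ is
$$\int_{|w|\le1}BF_*\,g\,(\psi(w)-\psi(0))\,h(v+w),\qquad\psi(w)=\chi_c(v+w)e^{v\cdot w/2+|w|^2/4}.$$
The integrand vanishes unless $v$ or $v'$ lies in $O_c$. We may therefore restrict to $|v-c|\le2$ and $d(v,c)\lesssim\langle v_*\rangle$, and insert the factor $\langle v_*\rangle^n\langle d(v,c)\rangle^{-n}$ in the bounds.

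We have $|\nabla_c\psi(0)|\lesssim1$. By (3.2), $|\partial_\tau^i\psi(\tau w)|\lesssim e^{C|v_*|}|w|^i$ for $i\le2$. Let $r=2^{-l}$.

- For $|w|\le r$, apply (4.4) with $A=Cre^{C|v_*|}h^\#(v)$, and then (4.2). This gives a factor $r^{1-2s}\le r^{-\alpha}$.
- For $|w|>r$, use $|\psi(w)-\psi(0)|\lesssim e^{C|v_*|}|w|^\beta$ and (4.3). This gives $r^{\beta-2s}=r^{-\alpha}$.

So the $\|\cdot\|_{-\alpha,c}$ norm of this part is at most
$$C_n\lambda_c\|\mu^{1/8}f\|_0\,\|\langle d(\cdot,c)\rangle^{-n}g\|_0.\tag{4.5}$$
By (3.1), this contribution satisfies (b) and (c).

*Step 4: the part $|w|>1$.* We estimate it in the stronger norm $\|\cdot\|_0$. The loss term is bounded by (4.5), because of (2.3) and (2.5).

For the gain term $G=\iint_{|w|>1}B\sqrt{\mu_*}f'_*g'\,d\sigma\,dv_*$, use Cauchy–Schwarz, (2.6) and the pre-post change:
$$\|\chi_cG\|_0^2\lesssim\lambda_c\iint[f]_*^2[g]^2\int_{|w|>1}B\sqrt{\mu'_*}\,\mathbf 1_{O_c}(v')\,d\sigma\,dv_*\,dv .$$
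Put $q=\langle\underline v+\underline v_*-\underline c\rangle$. On the support of the integrand, the conservation laws give $q\approx\langle v'_*\rangle^2$. Also $1\le|z|=|v'-v'_*|\approx|v-v'_*|$, because $\theta\le\pi/2$. It follows that $|z|$, $\langle v\rangle$ and $\langle c\rangle$ are comparable up to factors $Cq$, and that $\langle v_*\rangle\lesssim q\langle v\rangle$.

Let $\Theta_c$ be the set of $(v,v_*)$ where these last comparisons hold. By (2.3),
$$\|\chi_cG\|_0^2\lesssim_n\lambda_c^2\iint_{\Theta_c}q^{-n}[f]_*^2[g]^2\,dv_*\,dv .$$
For (b), split the integral into $v_*\in O_{c_1}$ and $v\in O_{c_2}$, and use $W_c\lesssim q^CW_{c_2}$. Take the time suprema of the two cell norms, and sum first over $c$ using (3.1). For (c), use the decay of $g=\sqrt\mu$ and the bound $\langle v\rangle^{-1}\lesssim q\min(\langle c\rangle^{-1},\langle v_*\rangle^{-1})$. ∎

Since $\omega_c\le1$ and $\|\chi_c\sqrt\mu\|_{\beta,c}$ decays rapidly in $c$, Lemma 1 gives
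$$\|\Gamma(f,g)\|_N\lesssim\|f\|_Z\|g\|_Y,\qquad\|Kf\|_N\lesssim\min(T,1)^\vartheta\sup_t\|\langle v\rangle^{-1}f\|_0 .\tag{4.6}$$

**Lemma 2.** $\|g(t)\|_{L^\infty_xD}\lesssim_M\min(t,1)^{-1/2}\|g\|_Y$.

*Proof.* Let $u$ and $u_j$ be as above, and $r=2^{-j}$. In the first integral of $\|u_j\|_D^2$, use $|u_j'-u_j|\lesssim\langle v_*\rangle^5(|w|/r)u_j^\#$ for $|w|\le r$, and the triangle inequality for $|w|>r$. In the second, exchange $v$ and $v_*$ and use
$$(\sqrt{\mu'_*}-\sqrt{\mu_*})^2\lesssim\min(1,|w|^2)(\sqrt{\mu_*}+\sqrt{\mu'_*}).$$
By (2.6), $\|u_j\|_{L^\infty_xD}\lesssim\lambda_c^{1/2}2^{sj}\|\Delta_ju\|_0$. Since $\beta>s$, summing over $j$ gives
$$\|u\|_{L^\infty_xD}\lesssim\lambda_c^{1/2}W_c^{-1}\omega_c^{-s/\beta}\|u\|_{Y_c}\lesssim_M\min(t,1)^{-1/2}\|u\|_{Y_c}.$$
Bounded overlap gives $\|g\|_D^2\lesssim\sum_c\|\chi_cg\|_D^2$, which finishes the proof. ∎

## 5. The frozen operator

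In this section, constants are independent of $c,\rho,M,T$ unless marked. Define
$$\pi_c(dw)=\mathbf 1_{|w|\le1}\int\mu(c+y)\,\mathfrak n_y(dw)\,dy,\qquad A_cu=-\frac12\int\delta_w^2u\;\pi_c(dw).$$
For $0<r\le1$,
$$\int\min(1,|w|_c^2/r^2)\,\pi_c(dw)\lesssim\lambda_cr^{-2s},\qquad\int_{|w|_c\le r}(\xi\cdot w)^2\,\pi_c(dw)\gtrsim\lambda_cr^{2-2s}|T_c\xi|^2.\tag{5.1}$$
The upper bound follows from $|w|_c\le\langle c+y\rangle|w|$. It also holds with $\sqrt\mu$ in place of $\mu$.

For the lower bound, fix a small $\eta$ and restrict to $|c+y|\le1$, $|y|\ge\eta$ and $|w|\le c_0\eta r$. There $|y|\approx\langle c\rangle$, and the $w$-integral is $\gtrsim\lambda_cr^{2-2s}|\xi\wedge y|^2\langle c\rangle^{-2}$. Moreover,
$$\int_{|c+y|\le1}|\xi\wedge y|^2\,dy\approx|\xi|^2+|\xi\wedge c|^2=\langle c\rangle^2|T_c\xi|^2,$$
and the region $|y|<\eta$ contributes only $O(\eta^5|\xi|^2)$.

Let $X_t$ be the symmetric pure-jump Lévy process with Lévy measure $\pi_c$. The solution operator of $\partial_t+v\cdot\nabla_x+A_c$ is
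$$U(t)h(x,v)=\mathbb E\,h\Big(x-tv-\int_0^tX_{t'}\,dt',\ v+X_t\Big).$$
It is a contraction for $\|\cdot\|_0$. Write $\tau=\lambda_ct$.

**Lemma 3.** With $r=\min(\tau,1)^{1/(2s)}$,
$$\|\nabla_c^iU(t)h\|_0+\|U(t)\nabla_c^ih\|_0\lesssim_ir^{-i}\|h\|_0,\qquad\|\nabla_xU(t)h\|_0\le C_c\,r^{-1-2s}\|h\|_0 .$$

*Proof.* By the semigroup property we may assume $\tau\le1$. As is standard for Lévy processes, split $X=X^1+X^2$ into independent parts, where $X^1$ has the jumps with $|w|_c\le r$. The pair
$$(a_1,a_2)=\Big((tr)^{-1}T_c^{-1}\int_0^tX^1_{t'}\,dt',\ r^{-1}T_c^{-1}X^1_t\Big)$$
has characteristic function $\exp\big(-\int_0^1\Psi(\xi_2+t'\xi_1)\,dt'\big)$, where
$$\Psi(\xi)=t\int_{|w|_c\le r}\big(1-\cos(\xi\cdot T_c^{-1}w/r)\big)\,\pi_c(dw).$$
By (5.1), $|\nabla\Psi|\lesssim|\xi|$ and all higher derivatives of $\Psi$ are bounded. Restricting to $|w|_c\le r/|\xi|$ gives $\Psi\gtrsim|\xi|^{2s}$ for $|\xi|\ge1$. Also $\int_0^1|\xi_2+t'\xi_1|^{2s}dt'\gtrsim|\xi_1|^{2s}+|\xi_2|^{2s}$. Hence the density $p$ of $(a_1,a_2)$ lies in a fixed bounded subset of the Schwartz space.

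Conditionally on $X^2$, the expectation defining $U(t)h$ has the form
$$\int p(a_1,a_2)\,h(x-tv-trT_ca_1-x_0,\ v+rT_ca_2+v_0)\,da_1\,da_2 .$$
Each derivative $rT_c\nabla_v$ or $trT_c\nabla_x$ falling on $h$ is a derivative in $a_2$ or $a_1$, and can be moved onto $p$. Finally, the substitution $(x,v)\mapsto(x-tv-x_1,v+v_1)$ preserves $\|\cdot\|_0$. ∎

Put $U_M(t)=e^{-M\tau}U(t)$ and $\mathcal GS(t)=\int_0^tU_M(t-t')S(t')\,dt'$.

**Lemma 4.** The following bounds hold, also when $\beta$ is replaced by $s$:
$$\|U_Mu_0\|_{Y_c}\lesssim\|u_0\|_0,\qquad\|\mathcal GS\|_{Y_c}\lesssim\|S\|_{N_c},\qquad\|\mathcal GH\|_{Y_c}\lesssim(M\lambda_c)^{-1}\sup_tW_c\|H\|_0 .$$

*Proof.* Lemma 3 with $i=4$ bounds the operator norm of $\Delta_lU_M\Delta_j$ by
$$Ce^{-M\tau/2}(1+2^{2s\max(j,l)}\tau)^{-2}.$$
The analogous bound holds with either projection omitted. Put $\Lambda=2^{2sl}$ and $\kappa(\tau)=\tau^{\vartheta-1}(1+\tau)^{-1-\vartheta}$. Since $2^{\alpha j}=(2^{2sj})^{1-\vartheta}$, summing geometric series gives
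$$\begin{aligned}
\|U_Mh\|_{\beta,c}&\lesssim e^{-M\tau/2}\tau^{-\vartheta}\|h\|_0,\\
\|U_MS\|_0&\lesssim e^{-M\tau/2}\tau^{\vartheta-1}\|S\|_{-\alpha,c},\\
2^{\beta l}\|\Delta_lU_MS\|_0&\lesssim e^{-M\tau/2}\Lambda\kappa(\Lambda\tau)\|S\|_{-\alpha,c}.
\end{aligned}\tag{5.2}$$
The ratio $W_c(t)/W_c(t')\le(1+\tau-\tau')^{1/2}$ is absorbed by the exponential. The first and third claims then follow from contractivity, the first line of (5.2), and $\omega_c=\min(\tau,1/M)^\vartheta$.

For the second claim, note that $1/\omega_c\approx\tau^{-\vartheta}+M^\vartheta$. The convolution of this function with $e^{-M\tau/4}\tau^{\vartheta-1}$ is $O(1)$. Its convolution with $\Lambda\kappa(\Lambda\tau)$ is $O(1/\omega_c)$, uniformly in $\Lambda$. To see the latter, split the integral at $\tau/2$ and use that $\kappa$ is decreasing and integrable. ∎

## 6. The linear estimate

Fix an even $\varphi\in C_c^\infty$ with $\varphi(0)=1$, and let $\Pi_\ell=\varphi(-i\ell\nabla_x)$. This is a convolution in $x$ whose kernel is bounded in $L^1$ uniformly in $\ell$.

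**Proposition 5.** There are $\rho,M,\ell$ with the following property. Let $g_0\in\mathcal B_0(L^2_v)$ and $S\in\mathcal B_0(L^2(0,T;D'))$, or let both be multiples of a single Fourier mode $e^{ik\cdot x}$. Then the solution of $(\partial_t+v\cdot\nabla_x+L)g=S$, $g(0)=g_0$, satisfies, uniformly in $T$,
$$\|g\|_Y\lesssim\|g_0\|_0+\|S\|_N+\sup_t\|\Pi_\ell g(t)\|_0 .$$

*Proof.* We may take $T<\infty$. Applying $\Pi_{\ell'}$ and letting $\ell'\to0$ at the end, we may assume that the energy norms of the modes are integrable in $k$. Then every solution below is continuous in time for $\|\cdot\|_0$. Moreover, $\|\lambda^{1/2}g\|_0$ and each $\|\chi_cg\|_{s,c}$ belong to $L^2(0,T)$.

Put $a=\|g_0\|_0+\|S\|_N$.

**Step 1: if $L$ is replaced by $L_1+M\lambda$, then $\|g\|_Y\lesssim a$.**

Let $u=\chi_cg$. By (2.8), $Q^1(\mu,u)=-A_cu+Eu+R'u$, where
$$Eu=\frac12\iint_{|w|\le1}a_y(v)\,\delta_w^2u\;\mathfrak n_y(dw)\,dy,\qquad a_y(v)=\zeta\Big(\frac{v-c}{3\rho}\Big)\big(\mu(v+y)-\mu(c+y)\big).$$
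The remainder $R'u$ consists of $(\Sigma*\mu)u$ and a term involving only jumps with $|w|\ge\rho$. Hence $\|R'u\|_0\le C_\rho\lambda_c\|u\|_0$.

Put $\tilde R_c=R'u+R_c(\sqrt\mu,g)$. Then
$$(\partial_t+v\cdot\nabla_x+A_c+M\lambda_c)u=\chi_cS+\tilde R_c+Eu+M(\lambda_c-\lambda)\mathbf 1_{O_c}u.\tag{6.1}$$
Duhamel's formula, justified by taking the Fourier transform in $x$ and $v$, gives
$$u=U_M\chi_cg_0+\mathcal G(\chi_cS+\tilde R_c)+\mathcal Tu,\qquad\mathcal Tu=\mathcal G\big(Eu+M(\lambda_c-\lambda)\mathbf 1_{O_c}u\big).\tag{6.2}$$
By Lemma 1(b) and $\omega_c\le M^{-\vartheta}$,
$$\Big(\sum_c\|\tilde R_c\|_{N_c}^2\Big)^{1/2}\le C_\rho M^{-\vartheta}\|g\|_Z.\tag{6.3}$$

We next show that $\mathcal T$ is small on $Y_c$. The constants here are independent of $\rho$ and $M$, and no support condition on $u$ is used. We have $|a_y|\lesssim\rho\sqrt{\mu(c+y)}$ and $|\nabla a_y|\lesssim\sqrt{\mu(c+y)}$. For $j\ge1$, the function $\phi=\delta_w^2\Delta_ju$ can be written as $2^{-j}\nabla_c\cdot\tilde\phi$ with $\|\tilde\phi\|_0\lesssim\|\phi\|_0$. Thus, for all $j$ and $l$,
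$$\|\Delta_l(a_y\phi)\|_0\lesssim\min(\rho,2^{l-j})\sqrt{\mu(c+y)}\,\min(1,2^{2j}|w|_c^2)\,\|\Delta_ju\|_0 .$$
By (5.1),
$$\|\Delta_lEu\|_0\lesssim\lambda_c\sum_j2^{\alpha j}\min(\rho,2^{l-j})\|u\|_{\beta,c}\lesssim\lambda_c\rho^{1-\alpha}2^{\alpha l}\|u\|_{\beta,c}.$$
Also $|\lambda-\lambda_c|\lesssim\rho\lambda_c$ on $O_c$. By Lemma 4, we can now **fix $\rho$** so that $\|\mathcal T\|_{Y_c\to Y_c}\le1/2$ for all $c$ and $M$, both for the exponent $\beta$ and for the exponent $s$.

Before absorbing terms, we must know that they are finite. Extend all functions by zero to $t<0$ and put $Ju(t)=\epsilon^{-1}\int_{t-\epsilon}^tu\,dt'$. The operator $J$ commutes with $\mathcal G$, $\mathcal T$ and the map $g\mapsto\tilde R_c$. It is uniformly bounded on $Y_c$, because both weights $\varpi=W_c$ and $\varpi=W_c\omega_c$ satisfy $\varpi(t)\lesssim(t/t')^\vartheta\varpi(t')$ for $t'<t$.

The $L^2_t$ bounds noted at the start show that $\|Jg\|_Z<\infty$, and that $Ju\in Y_c$ for the exponent $s$. Hence $\mathcal T^nJu\to0$. Apply $J$ to (6.2) and sum the Neumann series in $Y_c$ for the exponent $\beta$. With (6.3), this gives
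$$\|Jg\|_Y\le Ca+C_\rho M^{-\vartheta}\|Jg\|_Z .$$
**Fix $M$** large enough to absorb the last term, and let $\epsilon\to0$. From now on, constants may depend on $\rho$ and $M$.

**Step 2: if $L$ is replaced by $\tilde L$, then $\|g\|_Y\lesssim a$.**

We need two facts about $e^{-t\tilde L}$. By (2.2), the form of $\tilde L$ does not increase under $h\mapsto|h|$. So $e^{-t\tilde L}$ preserves positivity, by the Beurling–Deny criterion. Free transport preserves $[\,\cdot\,]$. Apply Trotter's formula with $v\mathbf 1_{|v|\le n}$ in the transport term, and take the weak limit $n\to\infty$. This yields
$$\big[e^{-t(v\cdot\nabla_x+\tilde L)}h\big]\le e^{-t\tilde L}[h].\tag{6.4}$$

The second fact is that, for $\varkappa=1/(1+|\gamma+2s|)$ and some $\eta>0$,
$$\|\mathbf 1_{O_c}e^{-t\tilde L}\mathbf 1_{O_{c'}}\|_{L^2\to L^2}\lesssim e^{-\eta d(c,c')-\eta(\lambda_{c'}t)^\varkappa}.\tag{6.5}$$
To prove it, put $R=(1+\lambda_{c'}t)^\varkappa$ and $\phi=2\eta\min\{n,\max(d(v,c'),R)\}$. Then
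$$\partial_t\phi\le2\eta\lambda_{c'}R^{-|\gamma+2s|}\mathbf 1_{d(v,c')\le R}\lesssim\eta\lambda(v).$$
By (2.2),
$$(\tilde Lh,e^{2\phi}h)=(\tilde Le^\phi h,e^\phi h)-\frac12\int B\sqrt{\mu_*\mu'_*}\,(e^{\phi'}-e^\phi)^2hh' .$$
For small $\eta$, (2.7) gives
$$\sqrt{\mu_*\mu'_*}\,(e^{\phi'}-e^\phi)^2\lesssim\eta^2(\mu_*\mu'_*)^{1/4}\min(1,|w|^2)\,e^{\phi+\phi'}.$$
By (2.6), the last integral is therefore $O(\eta^2\|\lambda^{1/2}e^\phi h\|_2^2)$. Coercivity of $\tilde L$ shows that $\|e^\phi e^{-t\tilde L}h\|_2$ is nonincreasing for small $\eta$. Letting $n\to\infty$ proves (6.5).

Now write $g=g^1+g^2$, where $g^1$ is the solution from Step 1 with the same datum and source. Then $g^2(0)=0$ and
$$(\partial_t+v\cdot\nabla_x+\tilde L)g^2=(M\lambda-C_0\mu^{2\delta})g^1.$$
Decompose this source using the $\chi_{c'}$. By (6.4) and (6.5),
$$\|\mathbf 1_{O_c}g^2(t)\|_0\lesssim\sum_{c'}e^{-\eta d(c,c')}\int_0^t\lambda_{c'}e^{-\eta(\lambda_{c'}(t-t'))^\varkappa}\|\mathbf 1_{O_{c'}}g^1(t')\|_0\,dt' .$$
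We have $W_c(t)\lesssim\langle d(c,c')\rangle^C(1+\lambda_{c'}(t-t'))^{1/2}W_{c'}(t')$. Schur's test and (3.1) then give $\|g^2\|_Z\lesssim\|g^1\|_Z$, so $\|g\|_Z\lesssim a$.

Finally, apply Step 1 to $g$ itself, with source $S+(M\lambda-C_0\mu^{2\delta})g$. The $N$-norm of this source is $\lesssim a+\|g\|_Z\lesssim a$.

**Step 3: the operator $L$.**

Step 2 with source $S+Kg$, together with (4.6), gives
$$\|g\|_Y\lesssim a+\min(T,1)^\vartheta\sup_t\|\langle v\rangle^{-1}g\|_0<\infty .$$
Applied on a short interval, this yields $\sup_{t\le t_0}\|g\|_0\lesssim a$ for a fixed $t_0>0$. On the whole interval, the contribution of large $|v|$ can be absorbed. Hence there is a fixed finite set $\mathcal C_0\subset\mathcal C$ such that
$$\|g\|_Y\lesssim a+\sum_{c\in\mathcal C_0}\sup_{t\ge t_0}\|\chi_cg(t)\|_0.\tag{6.6}$$

Regard $g$ as a solution of the problem in Step 1, with source $S+Kg+(M\lambda-C_0\mu^{2\delta})g$. By (6.1),
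$$\chi_cg=U_M\chi_cg_0+\mathcal G\tilde S,\qquad\|\tilde S\|_{N_c}\lesssim a+\|g\|_Y.$$
We have $\|(1-\Pi_\ell)h\|_0\lesssim\min(\|h\|_0,\ell\|\nabla_xh\|_0)$. Put $\iota=s/(2+4s)$. By Lemma 3, the operator $(1-\Pi_\ell)U(t/2)$ has norm at most $C_c\,\ell^\iota\min(\tau,1)^{-1/4}$.

Write $U_M(t)=U_M(t/2)^2$ and use the second line of (5.2). The resulting time kernel is integrable, since $\vartheta>1/4$. Therefore
$$\sup_{t\ge t_0}\|(1-\Pi_\ell)\chi_cg(t)\|_0\le C_{c,t_0}\,\ell^\iota\,(a+\|g\|_Y).$$
Insert this into (6.6) and **fix $\ell$** small. ∎

Apply Proposition 5 and Lemma 2 to $g_0=e^{ik\cdot x}h(v)$ and $S=0$. Since $L\ge0$, we obtain, uniformly in $k$,
$$\|e^{-t(iv\cdot k+L)}\|_{L^2\to D}+\|e^{-t(iv\cdot k+L)}\|_{D'\to L^2}\lesssim t^{-1/2},\qquad0<t\le1.\tag{6.7}$$
The second bound follows from the first, for $-k$, by duality.

**Lemma 6.** Let $(\partial_t+v\cdot\nabla_x+L)g=S$ with $PS=0$. On $\mathbb T^3$ assume $P\hat g_0(0)=0$. Then
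$$e_g(k)\lesssim\|\hat g_0(k)\|_2+\|\hat S(k)\|_{L^2_tD'}.$$

*Proof.* This is the classical compensating function argument. For $h=\hat g(k)$ and $P_2=I-P$, (2.1) gives
$$\tfrac d{dt}\|h\|_2^2+c_1\|P_2h\|_D^2\lesssim\|\hat S\|_{D'}^2.\tag{6.8}$$
On the torus $P\hat g(t,0)=0$, so this settles the mode $k=0$.

For $k\neq0$, let $P_0$ project onto $\sqrt\mu$, and put $P_1=P-P_0$ and $V=v\cdot k/|k|$. Then $P_2VP_0=0$ and $\|P_1VP_0h\|_2=\|P_0h\|_2$. Also $\|P_2VP_1h\|_2\gtrsim\|P_1h\|_2$, because $V\big(a_1\cdot v+a_2(|v|^2-3)\big)\sqrt\mu\in\ker L$ forces $a_1=0$ and $a_2=0$.

Put $\mathcal J=P_2VP_1+\eta P_1VP_0$. For small $\eta$ and $h\in\ker L$, these facts give
$$\operatorname{Re}\big[(\mathcal JVh,h)-(\mathcal Jh,Vh)\big]\le-\|P_2VP_1h\|_2^2-\eta\|P_0h\|_2^2+C\eta\|P_1h\|_2\|h\|_2\le-c_2\|h\|_2^2 .$$
The operator $\mathcal J$ has finite rank and a Schwartz kernel, and it annihilates $\hat S-Lh$. Hence, along the solution,
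$$\tfrac d{dt}\operatorname{Re}(i\mathcal Jh,h)\le-\tfrac{c_2}2|k|\|Ph\|_2^2+C|k|\|P_2h\|_D^2+C\|Ph\|_2\big(\|P_2h\|_D+\|\hat S\|_{D'}\big).$$
Multiply this by a small multiple of $|k|/\langle k\rangle^2$, add it to (6.8), and integrate in time. ∎

## 7. Proof of the theorem

### 7.1 Existence

For every $e\in\mathcal B_0$ there is a set $E$ with $\|\mathbf 1_Ee\|_{L^1}+\|\mathbf 1_{E^c}e\|_{L^2}\lesssim\|e\|_{\mathcal B_0}$. Apply this to $e=\|\hat g\|_{L^2_tD}$, and split $g=g^E+g^{E^c}$ in frequency accordingly.

Estimate $\Gamma(f,g^E)$ by (2.1) and Young's inequality in $k$. Estimate $\Gamma(f,g^{E^c})$ by (2.1) and Plancherel's theorem. The spaces $\mathcal A=\mathcal B$ and $\mathcal A=\mathcal B_0$ are translation invariant and contain $L^2$. So, on any time interval,
$$\|\Gamma(f,g)\|_{\mathcal A(L^2_tD')}\lesssim\big(\|f\|_{\mathcal A(L^\infty_tL^2_v)}+\|f\|_{L^\infty_{t,x}L^2_v}\big)\|g\|_{\mathcal B_0(L^2_tD)}.\tag{7.1}$$
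The definition of $\mathcal B$ gives
$$\|g\|_{\mathcal B_0(L^2_tD)}\le\|e_g/m\|_{\mathcal B_0}\lesssim\|e_g\|_{\mathcal B},\qquad\sup_t\|\Pi_\ell g\|_0\lesssim\|e_g\|_{\mathcal B}.\tag{7.2}$$

Take $T=\infty$ and work in the Banach space with norm $\|g\|_*=\|g\|_Y+\|e_g\|_{\mathcal B}$. By Lemma 2, $\mathcal E(g)\lesssim\|g\|_*$.

Let $g^{\rm lin}$ solve the linear equation with datum $g_0$ and no source. Let $\mathcal N(f,g)$ solve it with zero datum and source $\frac12(\Gamma(f,g)+\Gamma(g,f))$. The projection $P$ annihilates this source. Lemma 6, Proposition 5, (4.6), (7.1) and (7.2) give
$$\|g^{\rm lin}\|_*\lesssim\|g_0\|_{\mathcal X},\qquad\|\mathcal N(f,g)\|_*\lesssim\|f\|_*\|g\|_* .$$
For small $\varepsilon_0$, the contraction principle solves $g=g^{\rm lin}+\mathcal N(g,g)$, with the stated bound and Lipschitz dependence.

If $g_0\in L^2_{x,v}$, use the splitting $E=\{|k|\le1\}$ instead. It gives $\|e_{\mathcal N(g,g)}\|_{L^2}\lesssim\|g\|_*\|e_g\|_{L^2}$. So the Picard iterates satisfy $\|e_g\|_{L^2}\lesssim\|g_0\|_{L^2_{x,v}}$, and by Fatou's lemma so does their limit. This proves part 1.

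### 7.2 Uniqueness

The bound $\|g\|^2_{L^\infty_xD}\lesssim\varepsilon_0^2/t$ is not integrable at $t=0$, so Gronwall's lemma does not apply directly. We use dyadic time intervals and (6.7).

**Lemma 7.** The following holds for small $\varepsilon_1$. Let $g$ be a global energy solution with $\mathcal E(g)\le\varepsilon_1$. Let $\tilde g$ be an energy solution on $[0,T]$, $T\le1$, with
$$\|\tilde g\|_{L^\infty_{t,x}L^2_v}+\|\tilde g\|_{\mathcal B_0(L^\infty_tL^2_v)}\le3\varepsilon_1 .$$
Then $f=\tilde g-g$ satisfies $\sup_{t\le T}\|f(t)\|_{\mathcal B_0(L^2_v)}\lesssim\|f(0)\|_{\mathcal B_0(L^2_v)}$.

*Proof.* The function $f$ solves the linear equation with source $S=\Gamma(\tilde g,f)+\Gamma(f,g)$. Put $I_n=[2^{-n-1}T,2^{-n}T]$ and
$$a_n(k)=\|\hat f(k)\|_{L^\infty(I_n;L^2_v)}+\|\hat f(k)\|_{L^2(I_n;D)},\qquad b_n(k)=\|\hat S(k)\|_{L^2(I_n;D')}.$$
For the source on $I_n\cup I_{n+1}$, use the energy estimate. For the source on $I_j$ with $j\ge n+2$, use (6.7) up to the left endpoint of $I_n$, and then the energy estimate. This gives
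$$a_n\lesssim\|\hat f(0)\|_2+\sum_{j\ge n}2^{(n-j)/2}b_j .$$

We claim that $\|b_n\|_{\mathcal B_0}\lesssim\varepsilon_1\|a_n\|_{\mathcal B_0}$. For $\Gamma(\tilde g,f)$ this is (7.1). For $\Gamma(f,g)$, split $f=f^E+f^{E^c}$ according to $a_n$. Young's inequality and (7.2) handle $f^E$. Plancherel's theorem handles $f^{E^c}$, because $\|g\|_{L^2(I_n;L^\infty_xD)}\lesssim\varepsilon_1$ uniformly in $n$.

The quantity $\sup_n\|a_n\|_{\mathcal B_0}$ is finite for energy solutions. It can therefore be absorbed, which proves the lemma. ∎

Now let $\tilde g$ be as in part 2. By (7.1) and §2.3, almost every mode of $\tilde g$ is continuous in $L^2_v$. Let $[0,t_1]$ be the maximal interval on which $\tilde g=g$, and suppose $t_1<T$.

By dominated convergence, the $\mathcal B_0(L^\infty_tL^2_v)$ norm of $\tilde g$ on a short interval $[t_1,t_1+T']$ is at most $2\varepsilon_1$. Forward time translation does not increase $\mathcal E(g)$. Lemma 7 then gives $\tilde g=g$ on this interval, a contradiction. This proves part 2.

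### 7.3 Nonnegativity

*Reduction to $g_0\in C_c^\infty$.* Perform these operations in turn:

1. Multiply by a smooth cutoff in $x/n$ with values in $[0,1]$.
2. Mollify in $x$ with a nonnegative kernel.
3. Multiply by a smooth cutoff in $v$ with values in $[0,1]$.
4. Mollify $g_0/\sqrt\mu$ in $v$ with a nonnegative kernel.

Each operation preserves $\sqrt\mu+g_0\ge0$. The first is an approximate identity in $k$, is bounded on $\mathcal X$, and produces an $L^2_{x,v}$ function. The others converge in $L^2_{x,v}$ and, for small mollification radii, increase $\|\cdot\|_0$ by at most a factor $2$. We obtain $g_0^n\in C_c^\infty$ with $\|g_0^n\|_{\mathcal X}\lesssim\varepsilon_0$ and $g_0^n\to g_0$ in $\mathcal B_0(L^2_v)$.

On $\mathbb T^3$, omit the first operation and restore the moment condition by using $(1-\delta_n)(g_0^n-\phi_n)$. Here $\phi_n(v)\to0$ lies in a fixed five-dimensional subspace of $C_c^\infty$, and $\delta_n\to0$ is chosen so that $|\phi_n|\le\delta_n\sqrt\mu$.

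After decreasing $\varepsilon_0$, Lemma 7 on successive unit intervals gives $g^n(t)\to g(t)$ in distributions. So we may assume $g_0\in C_c^\infty$.

*The negative part.* By part 1, $g$ lies in $L^2_{t,x}(D\cap L^2_v)$ locally in time. The function $g-g_0$ solves the linear equation with source $\Gamma(g,g-g_0)$ plus a term bounded in $L^\infty_tL^2_xD'$. The energy estimate gives $\|g(t)-g_0\|_{L^2_{x,v}}^2\le C(g_0)\,t$ for $t\le1$.

Write $u=\sqrt\mu+g=p-h$, where $p=u_+$ and $h=u_-$. Since $0\le h\le|g-g_0|$,
$$\|h(t)\|^2_{L^2_{x,v}}\le C(g_0)\,t\qquad(t\le1).\tag{7.3}$$

For almost every $(t,x)$, we have $p,h\in D$ and $(\Gamma(p,p),h)\ge0$. To check this, approximate $u$ in $D$ by $u_n\in C_c^\infty$. Take smooth nonnegative $1$-Lipschitz functions $\varsigma_n$ that vanish on $(-\infty,0]$ and converge uniformly to the positive part. Generalized dominated convergence gives $\varsigma_n(\pm u_n)\to u_\pm$ in $D$. Since $\varsigma_n(u_n)\varsigma_n(-u_n)=0$, (2.2) gives $(\Gamma(p,\varsigma_n(u_n)),\varsigma_n(-u_n))\ge0$. The claim follows from (2.1).

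Also $\|h\|_D\lesssim\|g\|_D$. Indeed, $h\le|g|$, and $h/\sqrt\mu$ is a $1$-Lipschitz function of $g/\sqrt\mu$. So (2.2) gives $(\tilde Lh,h)\le(\tilde Lg,g)$.

We may therefore test $(\partial_t+v\cdot\nabla_x)g=\Gamma(u,u)$ with $-h$. To justify the chain rule, mollify $g$ in $(t,x)$ and cut it off in $v$. The transport derivatives converge strongly in $L^2_{t,x}D'$, and the corresponding negative parts converge weakly in $L^2_{t,x}D$. Thus
$$\tfrac12\tfrac d{dt}\|h\|_{L^2_{x,v}}^2=-\langle\Gamma(p,p),h\rangle+\langle\Gamma(p,h),h\rangle+\langle\Gamma(h,u),h\rangle .$$

- The first term is nonpositive.
- Since $|p-\sqrt\mu|\le|g|$, the second is at most $-c_3\|h\|_{L^2_xD}^2+C\|h\|_{L^2_{x,v}}^2$ for small $\varepsilon_0$.
- The third is at most $C\|h\|_{L^2_{x,v}}(1+\|g\|_{L^\infty_xD})\|h\|_{L^2_xD}$.

Hence
$$\tfrac d{dt}\|h\|_{L^2_{x,v}}^2\le C\Big(1+\frac{\varepsilon_0^2}t\Big)\|h\|_{L^2_{x,v}}^2 .$$
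Integrate from $t'$ to $t$ and use (7.3):
$$\|h(t)\|_{L^2_{x,v}}^2\le C(g_0,t)\,(t')^{1-C\varepsilon_0^2}.$$
For small $\varepsilon_0$ the right side tends to zero as $t'\to0$. So $h=0$, which proves part 3. ∎
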